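\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Evaluation of x-ray Brillouin scattering data without intensity normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Constant-$Q$ x-ray Brillouin scans can be converted into constant frequency scans without the second moment sum rule, without damped harmonic oscillator fits of the scans and without an intensity calibration. If the constant frequency line is a rational function of $Q^2$, three frequency channels fix the relative normalization of all scans. For the line shape in current use, two channels and five scans are enough, or nine scans in the presence of Umklapp scattering. Both numbers are optimal for two channels, and the result comes with an explicit error bound. The sum rule, no longer needed for the conversion, turns out to fix the weight of a single line, which has so far been a free fit parameter. The sound velocity then follows from weight and damping by a Kramers-Kronig relation in a rescaled frequency. All results are analytical.
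\end{abstract}

\maketitle

The terahertz sound waves of glasses are studied mainly by x-ray Brillouin scattering \cite{mascio,monaco,baldi}. One usually measures the dynamic structure factor $S(Q,\omega)$ in scans at constant momentum transfer $Q$. But the broadening of a phonon by disorder is a spread of wavevectors at a given frequency $\omega$, so one would prefer scans at constant $\omega$. Buchenau \cite{buch} showed how to obtain them. He introduced $F_\omega(Q)=M\omega^3S(Q,\omega)/k_BTQ^2$, with $M$ the average atomic mass, for which the classical second moment sum rule reads
\begin{equation}\label{sum}
\int_0^\infty F_\omega(Q)\,\frac{d\omega}{\omega}=\frac12 .
\end{equation}
Each measured scan is replaced by its damped harmonic oscillator (DHO) fit, normalized by eq. (\ref{sum}),
\begin{equation}\label{dho}
F_\omega(Q)=\frac1\pi\frac{\Gamma_Q\omega^3}{(\omega^2-\Omega_Q^2)^2+\omega^2\Gamma_Q^2}.
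\end{equation}
The result is cut at constant $\omega$ and fitted again, now by
\begin{equation}\label{line}
F_\omega(Q)=\frac{f_\omega}{\pi}\frac{(\Gamma_\omega/\omega)Q^2Q_B^2}{(Q^2-Q_B^2)^2+(\Gamma_\omega/\omega)^2Q^4}+u_\omega Q^2 .
\end{equation}
Here $c_\omega=\omega/Q_B$ is the sound velocity, $\Gamma_\omega>0$ the damping, $f_\omega>0$ a free weight and $u_\omega\ge0$ the Umklapp term. In silica, he found that $c_\omega$ rises at high frequency while $f_\omega$ falls to 0.75. Baldi, Giordano, Ruta and Monaco \cite{baldi16} took up the method. They found that a $Q$-independent modulus describes silica only below the boson peak. Above it, the sum rule breaks down, which they trace to the assumption of a single excitation.

The procedure has two weak points. The first is that eq. (\ref{sum}) needs the whole spectrum, weighted toward high frequencies. Applied directly to measured data, the integral converges slowly, a difficulty also known in x-ray Thomson scattering \cite{gawne}. With Lorentzian resolution tails it diverges. One therefore has to extrapolate with a model, and this is the second weak point: the DHO is almost never compatible with eq. (\ref{line}).

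To see this, put $x=Q^2$ and introduce the squared complex wavevector
\begin{equation}\label{pole}
w=a+ib=\frac{Q_B^2}{1-i\Gamma_\omega/\omega},
\end{equation}
so that $\Gamma_\omega/\omega=b/a$ and $Q_B^2=|w|^2/a$. Eq. (\ref{line}) becomes
\begin{equation}\label{lor}
\frac{F_\omega}{x}=\frac{f_\omega}{\pi}\frac{b}{q(x)}+u_\omega,\qquad q(x)=(x-a)^2+b^2,
\end{equation}
a Lorentzian in $Q^2$ on a flat background.

{\it (I) Let eqs. (\ref{dho}) and (\ref{line}) both hold in a rectangle of the $(Q,\omega)$ plane. Then either $\Gamma_Q\propto Q^2$ and $\Omega_Q^2$ is linear in $Q^2$, or the same is true with $Q^{-2}$ in place of $Q^2$. If $\Omega_Q$ extrapolates to zero at $Q=0$, then $c_\omega$ is constant, $f_\omega=1$ and $u_\omega=0$.}

The proof follows the pattern used for distributions with prescribed conditionals \cite{arnold}. By eq. (\ref{dho}), $x\omega^3/\pi F_\omega=p_0\omega^4+p_1\omega^2+p_2$, with $p_0=x/\Gamma_Q$, $p_1=p_0(\Gamma_Q^2-2\Omega_Q^2)$ and $p_2=p_0\Omega_Q^4$. These functions of $x$ obey
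\begin{equation}\label{ident}
x^2-p_0p_1=2p_0^2\Omega_Q^2,\qquad (x^2-p_0p_1)^2=4p_0^3p_2 .
\end{equation}
By eq. (\ref{lor}), $x/F_\omega$ is a quadratic polynomial in $x$ if $u_\omega=0$, and a rational function bounded at infinity if $u_\omega>0$. One of the two cases occurs at three different frequencies. Solving for the $p_i$ shows that they are functions of the same kind, so the second identity holds for all complex $x$. It excludes the bounded case.

In the polynomial case, it shows that $p_0$ can vanish only at $x=0$. Thus $p_0$ is proportional to $1$, $x$ or $x^2$, and $\Omega_Q^2$ is a rational function whose square is $p_2/p_0$. The first and the last choice give the two stated families. For $p_0\propto x$, the square has at most simple poles, at 0 and $\infty$. Then $\Omega_Q$ and $\Gamma_Q$ are constant and $F_\omega$ does not depend on $Q$, contrary to eq. (\ref{lor}). Finally, $\Omega_Q=cQ$ and $\Gamma_Q=DQ^2$ give eq. (\ref{line}) with $c_\omega=c$, $\Gamma_\omega=D\omega^2/c^2$, $f_\omega=1$ and $u_\omega=0$.

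A hardening obtained in the two-step way may well be real. But by (I), at least one of the two fits behind it is inexact. One would like to skip the first.

This is indeed possible. After subtraction of the elastic line, the scan at $x_j=Q_j^2$ has the intensity
\begin{equation}\label{data}
y_j(\omega)=N_j\,\tau(\omega)F_\omega(Q_j).
\end{equation}
The factor $\tau$ contains the powers of $\omega$ and the thermal occupation, classical or not, and is common to all scans. The unknown $N_j$ contains analyzer efficiency, absorption, form factor and whatever else depends on $Q$ alone. It cancels from the ratio of two frequency channels, and this ratio turns out to determine both channels.

The argument is not restricted to eq. (\ref{lor}). Let us say that the channels $\omega_k$ have a line shape of type $(l,m)$ if
\begin{equation}\label{type}
y_j(\omega_k)=N_j\,\frac{n_k(x_j)}{q_k(x_j)}
\end{equation}
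with polynomials $n_k$ and $q_k$ of degrees at most $l$ and $m$. Factors common to all channels are absorbed in $N_j\ne0$, and $\tau$ is absorbed in $n_k$. Eq. (\ref{lor}) has type $(0,2)$ without Umklapp term and type $(2,2)$ with it. Two excitations with an Umklapp term have type $(4,4)$. No relation between different frequencies is assumed.

{\it (II) Let three channels have type $(l,m)$. Suppose that the six polynomials have full degree and that no two of them share a zero. Then any $2(l+m)+1$ scans at different $Q$ determine the three line shapes and the $N_j$, up to one common factor.}

For the proof, mark a second solution of type $(l,m)$ by a tilde. Eliminating the normalizations gives, for $k=2,3$,
\begin{equation}\label{cross}
(n_1q_k)(\tilde q_1\tilde n_k)=(q_1n_k)(\tilde n_1\tilde q_k)
\end{equation}
at every $x_j$. Both sides have degree at most $2(l+m)$, so they are the same polynomial. Now $n_1q_k$ and $q_1n_k$ are coprime and of degree $l+m$. Hence $\tilde q_1\tilde n_k\propto q_1n_k$ and $\tilde n_1\tilde q_k\propto n_1q_k$, and the second solution has full degree as well.

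It follows that $\tilde q_1$ divides both $q_1n_2$ and $q_1n_3$, whose greatest common divisor is $q_1$. Thus $\tilde q_1\propto q_1$, and in the same way $\tilde n_1\propto n_1$. Eq. (\ref{cross}) then gives $\tilde n_k/\tilde q_k=\lambda n_k/q_k$ with the same $\lambda$ for all three channels. Since $n_1$ and $n_2$ never vanish together, $\tilde N_j=N_j/\lambda$.

Cross relations and greatest common divisors are borrowed from the blind identification of communication channels and image blurs \cite{xu,pillai}. Note that the second solution was not required to be nondegenerate, so the hypotheses of (II) can be checked on the solution one has found. The proof is also constructive. Finding polynomials $U$ and $V$ of degree $l+m$ with $U(x_j)y_j(\omega_k)=V(x_j)y_j(\omega_1)$ is a linear problem, and the rest is the sorting of their zeros.

Once the $N_j$ are known, eq. (\ref{data}) supplies the constant frequency scans at {\it all} measured frequencies, including those where no simple line shape applies. The common factor does not affect $c_\omega$ or $\Gamma_\omega$. If needed, it follows from $f_\omega\to1$ at low frequency or from a single calibrated scan. Every scan beyond the minimal number tests the line shape independently of any normalization.

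For Buchenau's line shape, one can save a channel.

{\it (III) Let two channels obey eq. (\ref{lor}) with $a_1\ne a_2$. Then $w_1$, $w_2$ and the relative normalizations are determined by any five scans if there is no Umklapp term, and by any nine scans if Umklapp terms are admitted. With two channels, four scans never suffice in the first case, and eight can fail in the second.}

As in eq. (\ref{cross}), five or nine scans fix the rational function
\begin{equation}\label{ratio}
\rho(x)=\frac{U(x)}{V(x)}=\frac{n_1q_2}{q_1n_2}.
\end{equation}
If the Umklapp term of channel $k$ is positive, $n_k$ has the zero $w_k'=a_k+ib_k'$ with $b_k'>b_k$. Otherwise $n_k$ is constant. So the zeros and poles of $\rho$ in the upper half plane lie on exactly two vertical lines. On one of them the lowest point is a pole, which must be $w_1$. On the other it is a zero, which must be $w_2$. The points above them give the ratio of Umklapp term to amplitude in each channel. The line shape of channel 1 is then known up to a factor, and so are the $N_j$.

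Without Umklapp term, $U$ and $V$ are coprime quadratics. The numerator of the variation $(V\delta U-U\delta V)/V^2$ is then an arbitrary quartic. By the implicit function theorem, the values of $\rho$ at five points can be varied independently. Four scans therefore leave a one-parameter family of solutions.

For eight scans, take the two profiles $\phi_1(t)=1+1/(t^2+1)$ and $\phi_2(t)=1+4/(t^2+8)$. Their quotient $\psi$ has $\psi(0)=4/3$, $\psi(\pm2)=0.9$ and $\psi(\pm\infty)=1$. Let one sample have the channels $\phi_1(x-a_1)$ and $\phi_2(x-a_2)$, and let a second sample have the profiles exchanged. Their ratios $\rho$ differ by the factor $\psi(x-a_1)\psi(x-a_2)$. For large $a_1$ and $a_2-a_1$, this factor equals 0.95 at eight positive values of $x$. Scans at these points cannot distinguish the samples, because the constant can be absorbed in the amplitude of one channel. This completes the proof of (III).

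Uniqueness is of little use without an error bar. Let $\tilde\rho=\tilde U/\tilde V$ now denote a fit of the form (\ref{ratio}) with $\tilde a_1\ne\tilde a_2$. Its degree is $d=2$ in the model without Umklapp terms, and $d=4$ if both are fitted and positive. Choose $2d+1$ scans, with Lagrange interpolation polynomials $\ell_j(x)$. Suppose that at $x_j$ both $\rho/\tilde\rho$ and $\tilde\rho/\rho$ differ from 1 by at most $\epsilon_j$. These numbers must cover the misfit and all errors of the measured ratio, including resolution effects. For each zero $z_\alpha$ of $\tilde V$ in the upper half plane, define
\begin{equation}\label{salpha}
s_\alpha=\sum_j\epsilon_j\,|\ell_j(z_\alpha)|\,\frac{\tilde U(x_j)\tilde V(x_j)}{|\tilde U(z_\alpha)\tilde V'(z_\alpha)|},
\end{equation}
and put $\Lambda=\sum_\alpha s_\alpha/{\rm Im}\,z_\alpha$. Only the fit and the error bars enter these quantities.

{\it (IV) If $\Lambda<1/3$, the true denominator $V$ has degree $d$, and each of its zeros in the upper half plane lies within the distance}
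\begin{equation}\label{radius}
r=\frac{\sum_\alpha s_\alpha}{1-3\Lambda}
\end{equation}
{\it of one of the $z_\alpha$. For $d=2$, this means $|w_1-\tilde w_1|\le r$.}

The proof resembles that of the Gerschgorin inclusion discs for polynomial zeros \cite{smith}. The polynomial $p=U\tilde V-\tilde UV$ has degree at most $2d$, and $|p(x_j)|\le\epsilon_j\tilde U(x_j)V(x_j)$. Interpolation gives
\[
-\tilde U(z_\alpha)V(z_\alpha)=\sum_j\ell_j(z_\alpha)\,p(x_j).
\]
Let $R$ be the largest of the positive numbers $V(x_j)/\tilde V(x_j)$. The residues in
\begin{equation}\label{partial}
\frac{V(x)}{\tilde V(x)}=\kappa+\sum_\alpha\left(\frac{A_\alpha}{x-z_\alpha}+\frac{\bar A_\alpha}{x-\bar z_\alpha}\right)
\end{equation}
then obey $|A_\alpha|\le Rs_\alpha$. At the scan where $R$ is attained, eq. (\ref{partial}) gives $\kappa\ge R(1-2\Lambda)>0$, so $V$ has degree $d$. At a zero $z$ of $V$ in the upper half plane, different from the $z_\alpha$, it gives $\kappa\le R\sum_\alpha s_\alpha/|z-z_\alpha|+R\Lambda$. The two inequalities together yield eq. (\ref{radius}).

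For $d=4$, one still has to exclude that $w_1$ lies near $\tilde w_2'$ rather than $\tilde w_1$. Apply (IV) also to $1/\rho$, with the resulting radius $r'$. Then $w_1'$ exists and lies within $r'$ of $\tilde w_1'$ or $\tilde w_2$. But $w_1'$ lies vertically above $w_1$. If $|w_1-\tilde w_2'|\le r$, the first possibility requires $|\tilde a_1-\tilde a_2|\le r+r'$ and the second $\tilde b_2'-\tilde b_2\le r+r'$. So $|w_1-\tilde w_1|\le r$ holds whenever $r+r'$ is smaller than both gaps.

For five scans, the bound is close to the best possible. The five relative errors can be prescribed independently, as shown above. To first order, they shift the pole by a sum of five complex numbers, with free signs and with moduli adding up to $s_1$. Since the mean of $|\cos|$ is $2/\pi$, some choice of signs gives a shift of at least $2s_1/\pi$.

As a first example, take two lines whose distance is large compared to their widths. Place scans at $x=a_1$, $a_1\pm b_1$ and $a_2\pm b_2$, with a common error $\epsilon$. The last two terms of eq. (\ref{salpha}) fall off with the inverse square of the distance. The first three have $|\ell_j(w_1)|\to2,\ 1/\sqrt2,\ 1/\sqrt2$, and one finds $s_1\to(1+\sqrt2)\,\epsilon b_1$. One percent accuracy in the ratio thus locates the pole within about 2.6 percent of its half width. The same $s_1$ results from three perfectly normalized points with the accuracy $\epsilon$.

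In one case, statement (II) even applies to the raw counts. Consider classical scattering from a medium with a causal, $Q$-independent modulus $E(\omega)$ per unit density. Its inelastic $S(Q,\omega)$ is proportional to ${\rm Im}\,H(\omega)$, where
\[
H(z)=\frac1z\left(\frac{x}{xE(z)-z^2}-\frac1{E(0)}\right)
\]
is bounded and analytic in the upper half plane. By the Poisson formula, a Lorentzian resolution $L(\omega)$ of half width $\gamma$, common to all scans, merely replaces $\omega$ by $z=\omega+i\gamma$. The term with $E(0)$ then has the shape of the elastic line, so that
\begin{equation}\label{raw}
y_j(\omega)=e_jL(\omega)+N_j\,{\rm Im}\,\frac1{z\,[x_jE(z)-z^2]}
\end{equation}
with unknown $e_j$ and $N_j$. Divide by $L$ and subtract a reference channel $\omega_0$. This removes $e_j$ and leaves a cubic over $q_kq_0$, where $q_k$ has the zeros $z_k^2/E(z_k)$ and its conjugate. Absorbing $q_0(x_j)$ in $N_j$, one has type $(3,2)$. Under the hypotheses of (II), eleven scans and four channels determine these zeros, with no deconvolution and no knowledge of the elastic intensity.

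The sum rule has not been used so far. What does it still say about eq. (\ref{line})? In Ref. \cite{buch}, its normalization property is given up, and $f_\omega$ is fitted as an independent third parameter. In fact, the sum rule leaves no freedom for $f_\omega$.

Suppose first that eq. (\ref{lor}) holds with $u_\omega=0$ at all frequencies, with smooth parameters. Let $w(\omega)$ run from 0 to $\infty$ along a regular curve which does not cross itself. Crossings are impossible if $Q_B$ increases with $\omega$, because ${\rm Re}(1/w)=Q_B^{-2}$. Let ${\cal D}$ be the part of the upper half plane between this curve and the negative real axis. Let $\nu$ map ${\cal D}$ conformally onto the first quadrant, with 0 and $\infty$ fixed. It maps the curve onto the positive real axis, and it is unique up to a positive factor.

{\it (V) The sum rule holds in an interval of $Q$, however small, if and only if}
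\begin{equation}\label{weight}
f_\omega=\frac{d\ln\nu(w(\omega))}{d\ln\omega}.
\end{equation}
{\it It then holds at every $Q$.}

The proof is a uniqueness argument of the kind used in inverse potential theory \cite{isakov}. The standard facts on potentials and conformal maps are found in Refs. \cite{ransford,pomm}. Put the charge $d\mu=f_\omega d\omega/\omega$ on the curve and form its potential above the grounded real axis,
\begin{equation}\label{pot}
v(\zeta)=\int\ln\left|\frac{\zeta-\bar w}{\zeta-w}\right|d\mu .
\end{equation}
The sum rule at one value of $x$ makes $\int b\,d\mu/(1+|w|^2)$ finite. So $v$ is continuous in the upper half plane, vanishes on the real axis away from 0, and obeys $\Delta v=-2\pi\mu$. Its normal derivative at $x>0$ is
\begin{equation}\label{normal}
\int\frac{2b\,d\mu}{q(x)}=\frac{2\pi}{x}\int_0^\infty F_\omega\frac{d\omega}{\omega}.
\end{equation}
By the sum rule, this equals $\pi/x$ in an interval. The harmonic function $\pi\arg\zeta$ has the same value and the same normal derivative there. Hence $v=\pi\arg\zeta$ between the positive axis and the curve, and by continuity on the curve.

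The potential of any compact piece of the curve is at most $\pi\arg\zeta$ on that piece, and therefore everywhere, by the maximum principle. Exhausting the curve gives $0\le v\le\pi\arg\zeta$. Consequently,
\begin{equation}\label{W}
W=\tfrac12\arg\zeta-v/2\pi
\end{equation}
vanishes below the curve and is bounded and harmonic in ${\cal D}$. Its boundary values are 0 on the curve and $\pi/2$ on the negative axis. This identifies it as $\arg\nu$ in ${\cal D}$. Since $\Delta W=\mu$, the line density of $\mu$ is the normal derivative of $\arg\nu$. By the Cauchy-Riemann equations, this is the tangential derivative of $\ln\nu$, which proves eq. (\ref{weight}).

Conversely, fix $x>0$ and regard $\chi=w/(x-w)$ as a function of $\nu$ in the first quadrant, through the inverse map. It is analytic, real on the imaginary axis, and tends to 0 at the origin and to $-1$ at infinity. Integration of $\chi\,d\nu/\nu$ around the quadrant gives $\int_0^\infty{\rm Im}\,\chi\,d\nu/\nu=\pi/2$. With ${\rm Im}\,\chi=xb/q$ and eq. (\ref{weight}), this is eq. (\ref{sum}).

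A single line can thus satisfy the sum rule for any such dispersion and damping, but only with one weight. To test this, one does not have to compute the map. If $f_\omega\to1$ and the loss angle $\delta=\arctan(\Gamma_\omega/\omega)\to0$ smoothly at $\omega=0$, eq. (\ref{weight}) gives the rescaled frequency
\begin{equation}\label{nu}
\nu=\omega\exp\left[-\int_0^\omega(1-f_{\omega'})\frac{d\omega'}{\omega'}\right].
\end{equation}
The analytic function $\ln(w/\nu^2)$ has a bounded imaginary part, equal to $\delta$ on the real $\nu$-axis and to zero on the imaginary one. Reflection in the imaginary axis and the Schwarz formula give its real part up to a constant. With $|w|=Q_B^2\cos\delta$, one obtains
\begin{align}\label{kk}
\ln\frac{c_\omega}{c_0}={}&\int_0^\omega(1-f_{\omega'})\frac{d\omega'}{\omega'}+\frac12\ln\cos\delta\nonumber\\
&-\frac1\pi\,{\rm P}\!\!\int_0^\infty\frac{\nu^2\,\delta(\nu')}{\nu'^2-\nu^2}\,\frac{d\nu'}{\nu'},
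\end{align}
where $c_0$ is the sound velocity at zero frequency.

For $f_\omega\equiv1$, this is the ordinary Kramers-Kronig relation. That a causal modulus obeys the sum rule is textbook knowledge. Here the implication runs the other way, and it extends to any weight. The first term of eq. (\ref{kk}) shows that a weight below 1 is itself a source of hardening.

The second example is a constant loss angle. The curve is then a ray, $\nu\propto Q_B^{\pi/(\pi-\delta)}$, and eq. (\ref{weight}) becomes
\begin{equation}\label{ray}
\frac{d\ln c_\omega}{d\ln\omega}=1-f_\omega\left(1-\frac\delta\pi\right).
\end{equation}
For $f_\omega=1$, one recovers Kjartansson's exponent $\delta/\pi$ \cite{kjar}. For $\delta\to0$, the weight is the ratio of phase to group velocity.

The size of the effect can be illustrated with the silica value $f_\omega=0.75$ at 25 meV \cite{buch}. If $1-f_\omega$ grows linearly up to this point, the first term of eq. (\ref{kk}) alone raises the velocity by 28 percent. If it grows quadratically, the rise is 13 percent. These numbers are not a fit. They show that, within the single-line model, the reported loss of weight and the reported hardening are not independent findings.

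In a real glass, one cannot follow the line to infinite frequency. Suppose that it is known only until the curve first reaches the circle $|w|=X$. Let everything else contribute $xB(x)$ to the left side of eq. (\ref{sum}), with $B$ real for real $x$ and analytic for $|x|<X$. An Umklapp term adds a constant to $B$, and any further line with poles outside the disc adds an analytic function. Assume that $\beta(\zeta)=\int_0^\zeta B\,dx$ obeys $|{\rm Im}\,\beta|\le h$ in the disc. Let $\sigma$ map the part of the upper half disc above the curve conformally onto the first quarter of the unit disc, with the curve going to $(0,1)$ and the negative radius to $(0,i)$. For vanishing damping, $\sigma=Q_B/\sqrt X$.

{\it (VI) If the sum rule holds in an interval of $x$ within $(0,X)$, then}
\begin{equation}\label{window}
\left|f_\omega\frac{d\ln\omega}{d\ln\sigma}-1\right|\le\left(4+\frac{16h}{\pi}\right)\frac{\sigma^2}{1-\sigma^4},
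\end{equation}
{\it and the expression between the bars is an analytic function of $\sigma^2$ in the unit disc.}

Indeed, let $v$ be the potential of the known part of the curve. Its normal derivative is now $\pi/x-2\pi B$, so $v=\pi\arg\zeta-2\pi\,{\rm Im}\,\beta$ below and on the curve. The maximum principle gives $0\le v\le\pi\arg\zeta+2\pi h$. Subtract ${\rm Im}\,\beta$ from the function (\ref{W}). The new $W$ again vanishes below the curve, equals $\pi/2$ on the negative radius and obeys $\Delta W=\mu$. It lies between $-2h$ and $\pi/2+h$.

Thus $W-\arg\sigma$ vanishes on both straight sides of the quarter disc, and its modulus is at most $\pi/2+2h$. Two reflections extend it to the unit disc, where it equals ${\rm Im}\,g(\sigma^2)$ with an analytic $g$ that is real on the real axis. As before, $d\mu=d[\ln\sigma+g(\sigma^2)]$, so the expression in eq. (\ref{window}) is $2\sigma^2g'(\sigma^2)$. The Schwarz-Pick lemma for a strip gives $|g'(t)|\le(2+8h/\pi)/(1-|t|^2)$, which is the stated bound.

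The unknown part of the spectrum can therefore change the weight only by a smooth factor $1+O(\sigma^2)$. The bound is informative well inside the window, not at its edge.

Two limits of the present work should be kept in mind. No measured data have been evaluated, and whether a given experiment is accurate enough has to be decided from eq. (\ref{salpha}). Also, the method assumes a rational line shape in the few channels used for the normalization. In silica, the findings of Ref. \cite{baldi16} suggest taking these channels below the boson peak, or admitting a second excitation in (II).

To conclude, the line shape in two or three frequency channels is enough to normalize a whole series of x-ray Brillouin scans. The conversion to constant frequency then needs neither the full spectrum nor a model for its frequency dependence, and it avoids the DHO step, which is exact only in cases without any dispersion of an ordinary sound wave. The sum rule is set free to serve as an independent test. For a single line, it ties sound velocity, damping and weight together by eq. (\ref{kk}), so that only two of the three fitted functions are independent.

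\end{document}
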